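# Fixed points and equivariant motivic equivalences: a counterexample and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Herrmann's *Equivariant Motivic Homotopy Theory* says that, for the fixed-point Nisnevich topology, equivariant $\mathbb A^1$-equivalences are detected on fixed points. As stated, it is false for every nontrivial group. It becomes true for all maps when the topology is defined by covering sieves instead of étale covering families, and we give a short proof of this. For the original topology, we prove the theorem for $\mathbb A^1$-connected targets, and for arbitrary maps after one simplicial suspension.

## 1. Introduction

Let $k$ be a field and $G$ a finite group whose order is invertible in $k$. This includes the characteristic zero setting of [H]. Let $\mathrm{Sm}$ be the category of smooth separated $k$-schemes of finite type, and $G\mathrm{Sm}$ the category of such schemes with a $G$-action.

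For a simplicial presheaf $F$ on $G\mathrm{Sm}$ and a subgroup $H\le G$, put
$$F^H(U)=F(G/H\times U),\qquad U\in \mathrm{Sm}.$$
This functor preserves limits and colimits. It sends a $G$-scheme $X$ to the fixed-point scheme $X^H$, which is smooth [Ed, Prop. 3.4]. It is therefore the fixed-point functor of [H].

Given a topology $t$ on $G\mathrm{Sm}$, localize the $t$-local injective model structure at the projections $X\times\mathbb A^1\to X$. We call the resulting weak equivalences *$t$-motivic equivalences* and the fibrant objects *$t$-fibrant*. On $\mathrm{Sm}$ we always use the Nisnevich topology. The statement at issue is:

> $(*)_t$  A map $f$ of simplicial presheaves on $G\mathrm{Sm}$ is a $t$-motivic equivalence if and only if $f^H$ is a motivic equivalence for every $H\le G$.

There are two ways to define a topology by asking for Nisnevich covers on all fixed points.

* **The topology $\tau$.** A family $\{X_i\to X\}$ is a cover if $\{X_i^H\to X^H\}$ is a Nisnevich covering family for every $H$. Taking $H=1$ shows that the maps are étale.
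* **The topology $\sigma$.** A sieve $S\subseteq X$ covers if $S^H\subseteq X^H$ is a Nisnevich covering sieve for every $H$.

Herrmann's topology is $\tau$; see [H, Def. 2.2, Lemma 2.12] and [HKØ, §6].

### Previous work

Herrmann's main theorem [H, Prop. 3.9] is $(*)_\tau$. He deduces it from the corresponding statement for local equivalences [H, Cor. 3.4], which he obtains from a family of topos points. These results are quoted in [HKØ] and [HVØ]. The theorem is applied to rational equivariant $K$-theory in [HKØ]. I know of no other proof and of no earlier correction.

For the coarser equivariant Nisnevich topology, an example of Williams [H, Ex. 3.1] shows that fixed points do not detect local equivalences. The topology $\tau$ was designed to remove that example. In the stable equivariant Nisnevich theory, Gepner–Heller [GH] develop isotropy separation, and Bachmann [B] proves that a larger family of fixed-point functors is conservative.

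### Results

**Theorem A.** *If $G\neq1$, then $(*)_\tau$ is false. There is an inclusion $R\subset T$ of $\mathbb A^1$-invariant $\tau$-sheaves of sets such that $R^H=T^H$ for all $H$, but $R\to T$ is not a $\tau$-motivic equivalence.*

So the theorem cannot be proved with its original definition of the topology. The following is the corrected theorem.

**Theorem B.** *The statement $(*)_\sigma$ holds, and so does its analogue for local equivalences.*

The correction is forced. A sieve covers exactly when its inclusion is a local equivalence, so $\sigma$ is the only topology whose local equivalences are the maps that are local equivalences on all fixed points. Likewise, any topology $t$ satisfying $(*)_t$ has the same motivic equivalences as $\sigma$.

Much of the theorem also survives for the original topology.

**Theorem C.** *The "only if" half of $(*)_\tau$ holds. Conversely, let $f\colon E\to F$ be a map such that every $f^H$ is a motivic equivalence.*

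1. *If $F$ is $\mathbb A^1$-connected, then $f$ is a $\tau$-motivic equivalence.*
2. *If $f$ is pointed, then its simplicial suspension $\Sigma f$ is a $\tau$-motivic equivalence. For unpointed $f$, this applies to $f_+$.*

Here *$\mathbb A^1$-connected* means that the $\tau$-sheaf $\pi_0$ of a $\tau$-fibrant replacement is a point.

The proof of Theorem B occupies §3. Its key observation is that the maps $G/H\times X^H\to X$ form a $\sigma$-cover, in the spirit of Elmendorf's theorem [El]. It keeps Herrmann's reduction to fibrant objects. It dispenses with topos points, henselizations, the left adjoint of $(-)^H$, and the Quillen adjunction built on that adjoint. Theorems A and C are proved in §4 and §5. No result of [H] is used. The statements about genuine $G$-spectra and $K$-theory descent in [H, §§4–5] are not treated here.

## 2. Preliminaries

We use three standard, non-equivariant facts. A *lifting problem over $X$* for a map $p\colon E\to F$ is a commutative square from $\partial\Delta^n\subset\Delta^n$ to $E(X)\to F(X)$.

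**(S1)** On any site, a sectionwise Kan fibration is a local equivalence if and only if every lifting problem over every object can be solved on each member of some covering sieve. See [DI, §7] or [J, Thm. 4.32].

**(S2)** In the motivic model structures above, the cofibrations are the monomorphisms, and fibrations are sectionwise Kan fibrations. The fibrant objects are the $\mathbb A^1$-invariant objects that are fibrant in the local injective structure. They satisfy Čech descent. A left Quillen functor between the local structures that sends $\mathbb A^1$-projections to $\mathbb A^1$-projections preserves motivic equivalences. See [Hi, §§3.3–3.4] and [DHI].

**(S3)** A simplicial presheaf on $\mathrm{Sm}$ with Nisnevich Čech descent is sectionwise equivalent to its local fibrant replacement; see [MV, §3, Prop. 1.16] and [AHW, §3]. Hence a local equivalence between two such presheaves is a sectionwise equivalence. If both are $\mathbb A^1$-invariant, the same holds for a motivic equivalence.

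Next we check the definitions of the two topologies. Fixed points commute with fibre products, so the $\tau$-covers form a pretopology.

Equivariant maps $G/H\times U\to X$ correspond to maps $U\to X^H$. Thus a sieve $S$ on $X$ is $\sigma$-covering exactly when
$$\text{every map } G/H\times U\to X \text{ belongs to } S \text{ Nisnevich-locally on } U. \tag{1}$$
Condition (1) holds for the maximal sieve and is stable under pullback. It satisfies the transitivity axiom because Nisnevich covers compose. So $\sigma$ is a topology. Every $\tau$-cover generates a sieve satisfying (1), so $\tau\subseteq\sigma$.

## 3. Proof of Theorem B

**Lemma 1.** *Let $t$ be $\tau$ or $\sigma$.*

*(a) Each functor $(-)^H$ preserves local equivalences and motivic equivalences.*

*(b) Suppose that every $f^H$ is a motivic equivalence. Replace $f$, up to $t$-motivic equivalence, by a fibration $p\colon E\to F$ between $t$-fibrant objects. Then $p$ is a trivial Kan fibration over every $G/H\times U$.*

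*Proof.* (a) Factor a local equivalence as a sectionwise equivalence followed by a sectionwise fibration $q$. The functor $(-)^H$ preserves both sectionwise notions, so it suffices to treat $q$. A lifting problem for $q^H$ over $U$ is a lifting problem for $q$ over $G/H\times U$. By (S1), it can be solved on a covering sieve of $G/H\times U$. By (1), it can then be solved Nisnevich-locally on $U$. So $q^H$ is a local equivalence.

The functor $(-)^H$ also preserves colimits and monomorphisms, and $(X\times\mathbb A^1)^H=X^H\times\mathbb A^1$. By (S2), it preserves motivic equivalences.

(b) By (a), each $p^H$ is a motivic equivalence. The functor $G/H\times-$ commutes with fibre products and with $-\times\mathbb A^1$. It sends Nisnevich covers to $\tau$-covers, because $(G/H\times U)^K=(G/H)^K\times U$. So $E^H$ and $F^H$ are $\mathbb A^1$-invariant and satisfy Nisnevich Čech descent. By (S3), $p^H$ is a sectionwise equivalence. ∎

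*Proof of Theorem B.* Lemma 1(a) gives "only if". Conversely, suppose that every $f^H$ is a motivic equivalence, and take $p$ as in Lemma 1(b). For any $X\in G\mathrm{Sm}$, consider the maps
$$G/H\times X^H\longrightarrow X,\qquad (gH,x)\longmapsto gx\qquad (H\le G). \tag{2}$$
Every map $G/H\times U\to X$ factors through one of them, so they generate a $\sigma$-covering sieve. By Lemma 1(b), every lifting problem for $p$ over $X$ can be solved on this sieve. By (S1), $p$ is a $\sigma$-local equivalence. Hence $f$ is a $\sigma$-motivic equivalence.

The same argument in the local model structures, with $\mathbb A^1$-invariance omitted, proves the statement for local equivalences. ∎

## 4. Proof of Theorem A

Let $T=\prod_{g\in G}\mathbb G_m$, with $G$ permuting the factors. Its fixed locus $T^G$ is the diagonal. This is a nonempty closed subscheme, and it differs from $T$ because $G\ne1$. For $Y\in G\mathrm{Sm}$, define
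$$R(Y)=\{a\in\operatorname{Hom}_G(Y,T) : a(C)\subseteq T^G\text{ for every connected component } C \text{ of } Y \text{ that meets } Y^G\}.$$
An equivariant map sends a component meeting the fixed locus into a component meeting the fixed locus. So $R$ is a subpresheaf of $T$.

**Both are $\tau$-sheaves.** For $T$, this is étale descent of morphisms. Let $\{Y_i\to Y\}$ be a $\tau$-cover, and let $a\colon Y\to T$ restrict to an element of $R(Y_i)$ for every $i$. Let $C$ be a component of $Y$ containing a point $y\in Y^G$. This point lifts to some $y'\in Y_i^G$. If $C'$ is the component of $y'$, then $C'$ maps into $T^G$. The map $C'\to C$ is étale and $C$ is irreducible, so its image is dense. Since $T^G$ is closed, $a(C)\subseteq T^G$. Thus $a\in R(Y)$.

**Both are $\mathbb A^1$-invariant.** Since $Y$ is reduced, every unit on $Y\times\mathbb A^1$ comes from $Y$. Hence $T(Y)=T(Y\times\mathbb A^1)$. The components of $Y\times\mathbb A^1$ that meet the fixed locus are the $C\times\mathbb A^1$ with $C$ meeting $Y^G$. Hence also $R(Y)=R(Y\times\mathbb A^1)$.

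**They have the same fixed points.** If $H\ne G$, then $(G/H\times U)^G$ is empty, so the condition defining $R$ is vacuous. If $H=G$, then $G/H\times U$ has trivial action, so every equivariant map from it to $T$ lands in $T^G$. In both cases $R^H=T^H$.

**They are different.** The scheme $T$ is connected and $\emptyset\neq T^G\ne T$. So $\mathrm{id}_T\notin R(T)$.

A sheaf of sets is fibrant in the local injective structure. Indeed, maps into it factor uniquely through the sheaf $\pi_0$, on which local equivalences induce isomorphisms. By (S2), $R$ and $T$ are therefore $\tau$-fibrant, and they are cofibrant. If $R\to T$ were a $\tau$-motivic equivalence, it would be a simplicial homotopy equivalence. Both presheaves are discrete, so it would be an isomorphism. It is not. ∎

**Remark.** The same example works for every topology coarser than $\tau$. It also disproves [H, Lemma 3.3 and Cor. 3.4], and it locates the error. The proof of that lemma takes an arbitrary family that is surjective on the henselian points of all fixed loci, and concludes that it is a cover. Such a family generates a $\sigma$-covering sieve, but it need not be refined by a $\tau$-cover. For example, the family (2) for $X=T$ lies in the proper $\tau$-subsheaf $R$.

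## 5. Proof of Theorem C

For $\tau$, the cover (2) is unavailable, and we use a geometric argument in its place. Step 4 below adapts the étale neighbourhood construction from the proof of homotopy purity [MV, §3.2]. For equivariant purity, see [HKØ] and [Ho]; we do not use those theorems.

Note that an equivariant étale map is étale on fixed points, because the unique infinitesimal lift of a fixed point is again fixed.

**Proposition 2.** *Let $F$ be an $\mathbb A^1$-invariant presheaf of Kan complexes on $G\mathrm{Sm}$ with Čech descent for $\tau$-covers. If $F(G/H\times U)$ is contractible for all $H$ and $U$, then $F(X)$ is contractible for all $X$.*

*Proof.* We use induction on $|G|$. For $G=1$ there is nothing to prove.

**Step 1. If $X$ maps equivariantly to $G/H$ for some $H\ne G$, then $F(X)\simeq *$.**

We have $X=G\times_HY$, where $Y$ is the fibre over the identity coset. The functor $G\times_H-$ commutes with fibre products and with $-\times\mathbb A^1$, and it sends $H/K\times U$ to $G/K\times U$. It preserves $\tau$-covers because, naturally in $Y$,
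$$(G\times_HY)^K\cong\coprod_{gH\in(G/H)^K}Y^{g^{-1}Kg}.$$
So the induction hypothesis applies to the presheaf $F(G\times_H-)$ on $H\mathrm{Sm}$.

**Step 2. $F$ has Čech descent for every equivariant étale family $\{Y_i\to X\}$ such that $\{Y_i^G\to X^G\}$ is a Nisnevich cover.**

Adjoin the projections $G/H\times X\to X$ for all $H\ne G$. The enlarged family is a $\tau$-cover, since $G/H\times X\to X$ has a section on $H$-fixed points. Every new factor in the cosimplicial Čech diagram is contractible by Step 1. So the two diagrams are levelwise equivalent.

**Step 3. If $Y\to X$ is equivariant and étale, and $Y^G\to X^G$ is an isomorphism, then $F(X)\to F(Y)$ is an equivalence.**

Let $Y_n$ be the $(n+1)$-fold fibre power of $Y$ over $X$. Step 2 gives
$$F(X)\simeq\operatorname{holim}_nF(Y_n).$$
If $Y\to X$ is an open immersion, the diagram is constant and the claim follows. In general, each diagonal $Y\to Y_n$ is an open immersion that is an isomorphism on $G$-fixed points. By the first case, the diagonals give a levelwise equivalence to the constant diagram $F(Y)$.

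**Step 4. If $X$ has an equivariant étale map to a representation $V$, then $F(X)\simeq*$.**

Write $V=V^G\oplus W$ with $W^G=0$, and put $Z=X^G$. The map $Z\to V^G$ is étale, and hence so is $Z\times W\to V$. The fixed locus of $X\times_V(Z\times W)$ is $Z\times_{V^G}Z$, in which the diagonal $\Delta$ is open. Therefore
$$Y=\bigl(X\times_V(Z\times W)\bigr)\setminus\bigl((Z\times_{V^G}Z)\setminus\Delta\bigr)$$
is an invariant open subscheme with $Y^G=\Delta$. The projections from $Y$ to $X$ and to $Z\times W$ both satisfy the hypothesis of Step 3. Scaling gives an equivariant $\mathbb A^1$-contraction of $W$. Hence
$$F(X)\simeq F(Y)\simeq F(Z\times W)\simeq F(Z)\simeq *.$$

**Step 5. If $X$ is affine, then $F(X)\simeq*$.**

A finite-dimensional invariant subspace that generates $\mathcal O(X)$ gives an equivariant closed embedding of $X$ in a representation $V$. The tangent bundle $TX\subseteq X\times V$ has an invariant complement $N$: choose a projection onto $TX$, which exists because $X$ is affine, and average it over $G$.

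The equivariant map $N\to V$, $(x,v)\mapsto x+v$, has invertible differential along the zero section. So its étale locus $N'$ is an invariant open neighbourhood of that section. The zero section and the bundle projection make $X$ an equivariant retract of $N'$. Thus $F(X)$ is a retract of $F(N')$, which is contractible by Step 4.

**Step 6. The general case.**

Since $X$ is separated, finite intersections of affine opens are affine. Every point of $X^G$ therefore has an invariant affine neighbourhood, namely the intersection of the translates of any affine neighbourhood. Apply Step 2 to a family of such neighbourhoods covering $X^G$, which is the empty family if $X^G=\emptyset$. Every term of the Čech diagram is contractible by Step 5. So $F(X)\simeq*$. ∎

*Proof of Theorem C.* The "only if" half is Lemma 1(a).

(1) Replace $f$ by $p\colon E\to F$ as in Lemma 1(b). The sheaf $\pi_0F$ is a point, so $F$ has vertices on some $\tau$-cover of $\operatorname{Spec}k$. Such a cover has a $G$-fixed $k$-point. Hence there is a vertex $b\in F(\operatorname{Spec}k)$.

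The fibre of $p$ over $b$ is $\tau$-fibrant, and it is contractible over every $G/H\times U$. By Proposition 2, it is contractible over every $X$. So each Kan fibration $E(X)\to F(X)$ is a trivial fibration over the component of $b$. Every simplex of $F$ lies $\tau$-locally in that component, so every lifting problem for $p$ can be solved $\tau$-locally. By (S1), $p$ is a $\tau$-local equivalence.

(2) Let $C$ be the mapping cone of $f$. Then $C^H$ is the mapping cone of $f^H$, so it is motivically contractible. By (1), $C\to *$ is a $\tau$-motivic equivalence. In the Puppe cofibre sequence $C\to\Sigma E\to\Sigma F$, the second map is $\Sigma f$ up to sign. Hence $\Sigma f$ is a $\tau$-motivic equivalence. ∎

**Corollary 3.** *Let $(P_n)$ be an $\Omega$-spectrum of pointed $\tau$-fibrant presheaves. If $f\colon X\to Y$ in $G\mathrm{Sm}$ is a motivic equivalence on all fixed loci, then every map $P_n(Y)\to P_n(X)$ is an equivalence.*

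*Proof.* We have $P_n(X)\simeq\operatorname{Map}_*(\Sigma X_+,P_{n+1})$, naturally in $X$. Apply Theorem C(2). ∎

This is the consequence of $(*)_\tau$ that [HKØ] needs in order to pass from descent to fixed-point invariance of rational equivariant $K$-theory. That deduction therefore remains valid despite Theorem A.
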